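\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\BB{{\mathbb B}}
\def\BC{{\mathbb C}}
\def\BP{{\mathbb P}}
\def\BT{{\mathbb T}}
\def\BZ{{\mathbb Z}}
\def\CF{{\mathcal F}}
\def\CO{{\mathcal O}}
\def\CT{{\mathcal T}}
\def\fF{{\mathfrak F}}
\def\Och{\Omega^{ch}}
\def\LG{\mathrm{LG}}
\def\wt{\operatorname{wt}}
\def\Ker{\operatorname{Ker}}
\def\vac{{\mathbf 1}}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\nopagebreak\bigskip}
\newcommand{\num}[1]{\medskip{\bf #1}}

\begin{document}

\title[The Chiral LG/CY Correspondence]
{A Short Proof of the Chiral Landau-Ginzburg/Calabi-Yau Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbounov and Malikov related the cohomology of the chiral de Rham
complex of a Calabi-Yau hypersurface to the Landau-Ginzburg orbifold by
means of a spectral sequence. We give a short proof of their theorem.
It uses twisted sectors with negative indices, and it identifies the
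first term exactly rather than up to a filtration.
\end{abstract}

\maketitle

\sect{Introduction}

Every smooth variety $V$ carries a sheaf of vertex algebras $\Och_V$,
the chiral de Rham complex of [MSV]. The sheaf is explicit, but its
cohomology is hard to compute. Let $N\geq2$, let
$f\in\BC[x_1,\dots,x_N]$ be homogeneous of degree $N$ with no critical
points other than $0$, and let
\[
\fF=\{f=0\}\subset\BP^{N-1}.
\]
Building on the work of Borisov [B], Gorbounov and Malikov [GM] proved
that $H^*(\fF,\Och_\fF)$ can be computed from the Landau-Ginzburg
orbifold of $f$, an object made of free fields. The purpose of this note
is to give a simpler proof. We begin with the statement.

\medskip
{\it Preparations.} Let $X_1,\dots,X_N$ be the standard basis of
$M=\BZ^N$, let $X_1^*,\dots,X_N^*$ be the dual basis, and put
\[
\nu=\tfrac1N(X_1^*+\dots+X_N^*),\qquad
M_{orb}=\{m\in M:\ \nu(m)\in\BZ\}.
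\]
To a free abelian group $P$ Borisov attaches a vertex algebra $\BB(P)$,
and he realizes $\Och(\BC^N)$ inside $\BB(M)$; see 1.2 and 3.1. The group
$\BZ_N$ acts on $\BC^N$ by scalars, and its invariants in $\Och(\BC^N)$
lie in $\BB(M_{orb})$. Define the sectors
\[
\LG^{(n)}=\Och(\BC^N)^{\BZ_N}e^{n\nu}\subset\BB(M_{orb}),\qquad n\in\BZ,
\]
and set
\[
\LG=\bigoplus_{n\geq0}\LG^{(n)},\qquad
\LG^{<N}=\LG\Big/\bigoplus_{n\geq N}\LG^{(n)}.
\]
These spaces carry two anticommuting differentials. If
$f=\sum_m f_mx^m$ and tildes denote fermions, they are
\[
D=(\tilde\nu e^{\nu})_{(0)},\qquad
d=\Big(\sum_m f_m\,\tilde m e^{m}\Big)_{(0)}.
\]
Besides $n$ there are two gradings, the {\it degree} and the (conformal)
{\it weight}; see 4.3. The operator $D$ raises $n$ by one, $d$ raises the
degree by one, and both preserve the weight. The weight on $\Och_V$ is
chosen so that the weight zero part is the algebra of polyvector fields
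$\Lambda^*\CT_V$. A subscript $0$ will always mean weight zero.

\medskip
{\bf Theorem 1.} (cf. [GM, Theorem 1]) {\it There is a spectral sequence,
graded by weight,
\[
E_r^{p,q}\Rightarrow H^{p+q}(\fF,\Och_\fF),\qquad
d_r:E_r^{p,q}\to E_r^{p-r+1,q+r},
\]
with the following properties.

(i) For every $p$ there is a natural isomorphism of complexes
\[
(E_1^{p,*},d_1)\cong(H^p_D(\LG^{<N}),d).
\]

(ii) In weight zero the abutment is $H^*(\fF,\Lambda^*\CT_\fF)$, the
sequence degenerates at the second term, and
\[
\operatorname{Gr}H^*(\fF,\Lambda^*\CT_\fF)\cong(E_2^{*,*})_0
=H_d(\LG^{<N})_0.
\]
If $M_f=\BC[x_1,\dots,x_N]/(\partial_1f,\dots,\partial_Nf)$ is the Milnor
ring, then}
\[
H_d(\LG^{(n)})_0=
\begin{cases}
M_f^{\BZ_N},& n=0,\\
\BC,& 1\leq n\leq N-1.
\end{cases}
\]

{\it Remarks.}

(i) Our $\nu$, $\LG$, $ND$, $d$ are the $X^*_{orb}$,
$\widetilde{\LG}$, $D_{orb}$, $d_{LG}$ of the introduction to [GM].

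(ii) Theorem 1 is slightly stronger than the original. For $p=N-1$, [GM]
gives filtrations on the two complexes in (i) and an isomorphism of the
associated graded complexes. An isomorphism of the complexes themselves
was suggested in [GM, Remarks 4.7.1 and 4.9.1].

\medskip
{\it Sketch of proof.} As in [B, GM], we replace $\fF$ with the canonical
bundle $Y$ of $\BP^{N-1}$, so that $E_1^{p,*}=H^p(Y,\Och_Y)$. The
complement of the zero section of $Y$ is $(\BC^N-0)/\BZ_N$. Let $K^{p,n}$
be the space of its \v Cech $p$-cochains in the $n$-th sector. A lemma in
one variable describes both the rows and the columns of the double
complex $K^{*,*}$.

For $p\leq N-2$ the sectors $n\geq0$ then give
$H^p(Y,\Och_Y)=H^p_D(\LG)$, just as in [GM]. The difficulty is the top
group. In [GM] it is reached through a second spectral sequence with two
nonzero rows. One row is identified by spectral flow, the differential
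$d_N$ between the rows is controlled indirectly, and the answer appears
as an extension involving $\Ker d_N$.

We use the sectors $n=-1,-2$ instead. The two spaces to be compared turn
out to be the same quotient of $K^{N-1,-1}$:
\[
H^{N-1}(Y,\Och_Y)\cong
\frac{K^{N-1,-1}}{DK^{N-1,-2}+\delta K^{N-2,-1}}
\cong H^{N-1}_D(\LG^{<N}),
\]
where $\delta$ is the \v Cech differential. This removes the second
spectral sequence, its differential, the spectral flow and the extension.
In part (ii), a count of weights replaces the character formula of [GM].

\medskip
{\it Earlier work.} The geometric setting, the spectral sequence and the
argument for $p\leq N-2$ are those of [GM]. We know of no other proof of
their theorem; the later papers [BK, P] extend Borisov's construction in
other directions.

The proof in [GM] quotes two results of [B, sect. 5, 6]. We prove what we
need of both, in Lemmas 2.4 and 3.2. The local computation in Lemma 2.4
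is Borisov's. Lemma 3.2 is a form of the bosonization of [FMS], and its
two-sided version is known; see e.g. [AW]. The use of a screening
operator as a Cousin boundary map, which underlies Lemma 4.2 (ii), occurs
in [FLN]. Lemma 2.2, which replaces all computations with coordinate
changes, reflects the superfield description in [BHS].

Apart from standard algebra, we take for granted only the constructions
needed to state the theorem. They are recalled in 1.2, 2.1 and 3.1.

\sect{1. Lattice vertex algebras}

This section fixes the notation; the general reference is [K].

\num{1.1.} Brackets and tensor products obey the sign rule. We write
$v(z)=\sum v_{(j)}z^{-j-1}$ for the field of $v$, $\vac$ for the vacuum,
and $T$ for the translation operator. In any vertex algebra
\[
[v_{(0)},w_{(j)}]=(v_{(0)}w)_{(j)},\qquad (Tv)_{(0)}=0.\tag{1.1.1}
\]
Thus $v_{(0)}$ is a derivation, and its kernel is a vertex subalgebra.

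\num{1.2. The algebra $\BB(P)$.} Let $P$ be a free abelian group of
finite rank. We use the letters $m,m'$ for elements of $P$ and $\xi,\eta$
for elements of $P^*$. To each $\alpha\in(P\oplus P^*)\otimes\BC$ attach,
linearly, an even field $\alpha(z)$ and an odd field $\tilde\alpha(z)$.
The nonzero brackets are
\[
[\xi_{(j)},m_{(k)}]=j\,\xi(m)\,\delta_{j+k,0},\qquad
[\tilde\xi_{(j)},\tilde m_{(k)}]=\xi(m)\,\delta_{j+k,-1}.
\]
Let $\CF$ be the Fock space freely generated by the negative modes, and
\[
\BB(P)=\CF\otimes\BC[P\oplus P^*].
\]
By the {\it shift} $v\mapsto ve^\alpha$ we mean multiplication in the
second factor, without signs. On $v\in\CF e^{m+\eta}$ the zero modes
$\xi_{(0)}$ and $m'_{(0)}$ act by $\xi(m)$ and $\eta(m')$, and
\[
e^{\xi}(z)v=(-z)^{\xi(m)}(E_\xi(z)v)e^{\xi},\qquad
e^{m'}(z)v=z^{\eta(m')}(E_{m'}(z)v)e^{m'},\tag{1.2.1}
\]
where
\[
E_\alpha(z)=\exp\Big(\sum_{j>0}\frac{\alpha_{(-j)}}{j}z^{j}\Big)
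\exp\Big(-\sum_{j>0}\frac{\alpha_{(j)}}{j}z^{-j}\Big).
\]
These fields generate a vertex algebra structure on $\BB(P)$, and
$\BB(P_1\oplus P_2)=\BB(P_1)\otimes\BB(P_2)$.

\num{1.3. Differentials.} Let $X_i$ and $X_i^*$ be dual bases of $P$ and
$P^*$. Put
\[
D_\xi=\operatorname{Res}_z\tilde\xi(z)e^\xi(z),\qquad
Q=\operatorname{Res}_z\sum_i\tilde X_i(z)X_i^*(z).
\]
These are odd derivations with zero square, and $Q$ does not depend on
the basis. By (1.2.1) the $D_\xi$ anticommute with one another and
commute with the shifts by $P^*$, and
\[
D_\xi e^m=0\quad\text{if }\xi(m)\geq0.\tag{1.3.1}
\]
We have $Qe^m=\tilde me^m$, $Qe^\xi=0$ and $Q\tilde\xi=\xi$. Hence
$Q(\tilde\xi e^\xi)=Te^\xi$, and (1.1.1) gives
\[
[Q,D_\xi]=0.\tag{1.3.2}
\]

\sect{2. Chiral polyvector fields}

We recall the sheaf of [MSV] and then prove Borisov's theorem on
hypersurfaces.

\num{2.1. The local model.} Let $U$ be a smooth affine variety with
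\'etale coordinates $x_i$. To each $x_i$ attach an even partner $a_i$ and
odd partners $\varphi_i,\psi_i$. The nonzero brackets are
\[
[a_{i(j)},x_{i(k)}]=[\psi_{i(j)},\varphi_{i(k)}]=\delta_{j+k,-1}.
\]
As a vector space, $\Och(U)$ is the supercommutative polynomial ring
\[
\Och(U)=\CO(U)\big[x_{i(-j-1)},\,a_{i(-j)},\,\varphi_{i(-j)},\,
\psi_{i(-j)};\ j\geq1\big].\tag{2.1.1}
\]
The negative modes, including $x_{i(-1)}=x_i$, act by multiplication. The
nonnegative modes act, up to sign, as the derivatives with respect to the
conjugate variables. The field of a function $h\in\CO(U)$ is the Taylor
series $\sum_\alpha\frac{\partial^\alpha h}{\alpha!}(x(z)-x)^\alpha$.

By [MSV, sect. 3, 4] these vertex algebras glue to a sheaf $\Och_V$ on
any smooth $V$. The sheaf is natural under \'etale maps, as are the
following two structures on it.

(i) The chiral de Rham differential $Q$. It is an odd derivation with
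zero square, $Qh=\sum(\partial_ih)\varphi_i$ and $Q\psi_i=a_i$.

(ii) The grading by weight, which is the sum of the conformal weight and
the fermionic charge of [MSV]. Functions and the $\psi_i$ have weight
$0$, the $\varphi_i$ and $a_i$ have weight $1$, and $v_{(j)}$ changes the
weight by $\wt v-j-1$. The weight zero part is $\Lambda^*\CT_V$, with
$\psi_i=\partial/\partial x_i$.

Each weight component has a finite filtration whose quotients are vector
bundles. Hence $\Och$ has no higher cohomology on affine varieties.

\num{2.2. Lemma.} {\it Two vertex algebra homomorphisms
$\Och(U)\to A$ that intertwine $Q$ with the same derivation of $A$ and
agree in weight zero are equal.}

{\bf Proof.} The algebra $\Och(U)$ is generated by the functions, the
$\psi_i$, and the elements $\varphi_i=Qx_i$, $a_i=Q\psi_i$. \qed

\num{2.3. Hypersurfaces.} Let $\pi:Y\to V$ be a line bundle and $f$ a
fiberwise linear function on $Y$. Suppose that $f$, as a section of the
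dual bundle, vanishes transversally along $\fF\subset V$. The fiberwise
$\BC^*$-action grades $\pi_*\Och_Y$. We call this grading the degree, and
normalize it so that $f$ has degree $1$.

Put $d=(Qf)_{(0)}$. This operator preserves the weight and raises the
degree by one. In any coordinates on $Y$ it kills the functions and the
$\varphi_i$, so (1.1.1) gives $d^2=[Q,d]=0$. Moreover,
\[
d\psi_i=\partial_if,\qquad da_i=-Qd\psi_i=-Q\partial_if.\tag{2.3.1}
\]
In weight zero, $d$ is the contraction with the differential of $f$.

\num{2.4. Lemma.} ([B]) {\it The cohomology sheaf of $(\pi_*\Och_Y,d)$ is
concentrated in degree $0$ and is isomorphic to $\Och_\fF$, compatibly
with the weight.}

{\bf Proof.} Away from $\fF$ we may take $s=f$ as the fiber coordinate.
Then $d\psi_s=\vac$, so $\psi_{s(-1)}$ is a contracting homotopy.

Near a point of $\fF$ choose an affine $U\subset V$ with coordinates
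$g,u_1,u_2,\dots$ and a fiber coordinate $s$ such that $f=sg$. By (1.1.1)
and (2.3.1), $d$ acts on the polynomial ring $\Och(\pi^{-1}U)$ as the
$\CO(U)[s]$-linear derivation
\[
\begin{aligned}
\psi_{s(-j)}&\mapsto g_{(-j)},&\qquad a_{s(-j)}&\mapsto-\varphi_{g(-j)},\\
\psi_{g(-j)}&\mapsto s_{(-j)},& a_{g(-j)}&\mapsto-\varphi_{s(-j)},
\end{aligned}
\qquad j\geq1,
\]
all other variables going to zero. This complex is a tensor product of
three. The first is the Koszul complex of the regular sequence $g,s$ in
$\CO(U)[s]$. The second is generated by the remaining displayed
variables; it is the free supercommutative algebra on an acyclic complex,
so its cohomology is $\BC$. The third is generated by the variables
attached to the $u_k$ and has zero differential. By the K\"unneth
formula,
\[
H_d(\Och(\pi^{-1}U))\cong\Och(\fF\cap U),\tag{2.4.1}
\]
all in degree $0$.

It remains to see that (2.4.1) does not depend on the coordinates. Let
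$S\subset\Och(\pi^{-1}U)$ consist of the polynomials that involve no
modes of $\psi_s,\psi_g,a_s,a_g$. It is a $Q$-stable vertex subalgebra of
cocycles, and it maps onto the cohomology. Isomorphism (2.4.1) is induced
by the map $r:S\to\Och(\fF\cap U)$ that sets the negative modes of
$s,g,\varphi_s,\varphi_g$ equal to zero. Their nonnegative modes kill
$S$. The description of the fields in 2.1 therefore shows that $r$ is a
vertex algebra homomorphism commuting with $Q$.

In weight zero, $r$ is given by the restriction
$\Lambda^*\CT_Y\to\Lambda^*\CT_Y|_\fF\supset\Lambda^*\CT_\fF$, where
$\fF$ lies in the zero section. This restriction kills the coboundaries,
because the differential of $f=sg$ vanishes along $\fF$. So (2.4.1) is
independent of the coordinates in weight zero. By Lemma 2.2, applied to
its inverse, it is independent of them in all weights. \qed

\sect{3. The lattice realization}

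Lemma 3.2 below is the one-variable statement on which the proof rests.

\num{3.1.} Let $\BT=\operatorname{Spec}\BC[P]$. A basis $X_i$ of $P$
gives coordinates $x_i=e^{X_i}$ on $\BT$. Borisov's realization
[B, sect. 6] is the embedding of vertex algebras
$\Och(\BT)\hookrightarrow\BB(P)$ given by
\[
x_i^{\pm1}\mapsto e^{\pm X_i},\quad
\varphi_i\mapsto Qe^{X_i},\quad
\psi_i\mapsto\tilde X_i^*e^{-X_i},\quad
a_i\mapsto Q(\tilde X_i^*e^{-X_i}).
\]
It commutes with $Q$, takes the function $e^m$ to $e^m$, and takes the
invariant vector field defined by $\xi\in P^*$ to $\tilde\xi$. Its image
therefore also contains
\[
\xi=Q\tilde\xi,\qquad \tilde m=(e^{-m})_{(-1)}Qe^m,\qquad
m=(e^{-m})_{(-1)}Te^m,
\]
and we obtain an identification
\[
\Och(\BT)=\CF\otimes\BC[P].\tag{3.1.1}
\]
By Lemma 2.2 it does not depend on the basis. By the same lemma, if
$P'\subset P$ has finite index, then the pull-back along
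$\BT\to\operatorname{Spec}\BC[P']$ is the inclusion
$\CF\otimes\BC[P']\subset\CF\otimes\BC[P]$. Whenever $\BT$ is open and
dense in $U$, we regard $\Och(U)$ as a subalgebra of (3.1.1).

\num{3.2. Lemma.} {\it Let $P=\BZ X$ and $D=D_{X^*}$. The sequence
\[
\cdots\xrightarrow{D}\Och(\BC^*)e^{-X^*}\xrightarrow{D}\Och(\BC^*)
\xrightarrow{D}\Och(\BC^*)e^{X^*}\xrightarrow{D}\cdots
\]
is exact, and the kernel of $D$ on $\Och(\BC^*)e^{nX^*}$ is
$\Och(\BC)e^{nX^*}$.}

{\bf Proof.} Formula (1.2.1) gives
\[
D(\tilde Xe^{-X^*})=\vac,\qquad Dx=D\psi=0,\qquad
Dx^{-1}=-\tilde X^*e^{X^*-X}\neq0.
\]
(In the case of $\psi=\tilde X^*e^{-X}$, the simple pole of
$e^{X^*}(z)e^{-X}$ is cancelled by the zero of $\tilde X^*(z)\tilde X^*$.)
By (3.1.1) the sum of the terms of the sequence is $\BB(P)$. The first
equality and (1.1.1) show that $(\tilde Xe^{-X^*})_{(-1)}$ is a
contracting homotopy.

As $D$ commutes with the shifts by $P^*$, it suffices to find the kernel
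for $n=0$. This kernel is a vertex subalgebra. It is $Q$-stable by
(1.3.2) and contains $x$ and $\psi$, so it contains $\Och(\BC)$.

Suppose it is larger. Then it contains a nonzero polynomial in the
variables (2.1.1) with coefficients in $x^{-1}\BC[x^{-1}]$. Applying
nonnegative modes to differentiate in these variables, we obtain a
nonzero element of $x^{-1}\BC[x^{-1}]$ in the kernel. Multiplying it by a
suitable power of $x$ and subtracting an element of $\BC[x]$, we find that
$Dx^{-1}=0$, a contradiction. \qed

\sect{4. Calabi-Yau hypersurfaces in projective spaces}

We return to the notation of the introduction and prove Theorem 1. From
now on $D=D_\nu$.

\num{4.1.} Let $\pi:Y\to\BP^{N-1}$ be the total space of $\CO(-N)$. For
$I\subset\{1,\dots,N\}$ let $W_I\subset\BC^N$ be the set where
$x_i\neq0$ for all $i\in I$. If $I\neq\emptyset$, let
$U_I\subset\BP^{N-1}$ be the image of $W_I$, and let $Y_I=\pi^{-1}U_I$.

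For any $i\in I$ the functions $s=x_i^N$ and $y_j=x_j/x_i$, $j\neq i$,
are coordinates on $Y_I$. They are also $\BZ_N$-invariant \'etale
coordinates on $W_I$. In these coordinates
\[
Y_I=\BC\times U_I,\qquad W_I/\BZ_N=\BC^*\times U_I.\tag{4.1.1}
\]
Thus $f=s\cdot(f/x_i^N)$ is a fiberwise linear function on $Y$, and we
are in the situation of 2.3. Each $Y_I$ contains the torus
$\operatorname{Spec}\BC[M_{orb}]$, so $\Och(Y_I)\subset\BB(M_{orb})$.

For $0\leq p\leq N-1$ and $n\in\BZ$ define
\[
C^p=\bigoplus_{|I|=p+1}\Och(Y_I),\qquad
K^{p,n}=\bigoplus_{|I|=p+1}\Och(W_I)^{\BZ_N}e^{n\nu},
\]
and let $\delta$ be the \v Cech differential. Since the $Y_I$ are affine,
$(C,\delta)$ computes $H^*(Y,\Och_Y)$. Finally, put
\[
\rho=D_{X_1^*}D_{X_2^*}\cdots D_{X_N^*}.
\]

\num{4.2. Lemma.} {\it (i) For $0\leq p\leq N-1$ the sequence
\[
\cdots\xrightarrow{D}K^{p,-1}\xrightarrow{D}K^{p,0}
\xrightarrow{D}K^{p,1}\xrightarrow{D}\cdots
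\]
is exact, and the kernel of $D$ on $K^{p,0}$ is $C^p$.

(ii) For every $n\in\BZ$ the following sequence is exact:}
\[
0\to\LG^{(n)}\to K^{0,n}\xrightarrow{\delta}\cdots
\xrightarrow{\delta}K^{N-1,n}\xrightarrow{\rho}\LG^{(n+N)}\to0.
\]

{\bf Proof.} (i) Fix $i\in I$. The coordinates $s,y_j$ correspond to the
basis $NX_i$, $X_j-X_i$ of $M_{orb}$, whose dual basis is $\nu$, $X_j^*$.
In these coordinates $\BZ_N$ acts on $\Och(W_I)$ only through the
coefficient ring in (2.1.1). So (4.1.1) and 3.1 give
\[
\Och(W_I)^{\BZ_N}e^{n\nu}=\Och(\BC^*)e^{n\nu}\otimes\Och(U_I),
\tag{4.2.1}
\]
and $\Och(Y_I)=\Och(\BC)\otimes\Och(U_I)$. The operator $D$ acts on the
first factor only, and Lemma 3.2 applies.

(ii) By Lemma 3.2, $D_{X^*}$ is a quasi-isomorphism from the two-term
complex $\Och(\BC)\to\Och(\BC^*)$ to the space $\Och(\BC)e^{X^*}$. Take
its $N$-th tensor power. The source becomes the augmented \v Cech complex
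$\bigoplus_I\Och(W_I)$, the target becomes $\Och(\BC^N)e^{N\nu}$, and the
map becomes $\rho$. Now pass to the $\BZ_N$-invariants, that is, to the
summands $\CF e^{m+\eta}$ with $m\in M_{orb}$, and shift by $n\nu$. \qed

\num{4.3. The operator $d$ and the gradings.} For fixed
$I\neq\emptyset$, the sum of the spaces (4.2.1) over $n\in\BZ$ is a
vertex subalgebra of $\BB(M_{orb})$. It contains $\tilde\nu e^\nu$ and
$Qf=\sum f_m\tilde me^m$, so it is stable under $D$ and $d=(Qf)_{(0)}$.
The intersection $\bigoplus_{n\in\BZ}\LG^{(n)}$ of these subalgebras is
then stable too.

If $\xi$ is one of $\nu,X_1^*,\dots,X_N^*$, then $D_\xi f=0$ by (1.3.1),
and so $D_\xi Qf=0$ by (1.3.2). Therefore
\[
[D_\xi,d]=0.\tag{4.3.1}
\]

Give $\CF e^{m+\eta}$ the degree $\nu(m)$. Define the weight by
\[
\begin{gathered}
\wt e^{m+\eta}=\eta(m+X_1+\dots+X_N),\\
\wt m=\wt\xi=\wt\tilde m=1,\qquad\wt\tilde\xi=0.
\end{gathered}\tag{4.3.2}
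\]
This is the conformal grading of [GM]; by (1.2.1), $v_{(j)}$ changes it
by $\wt v-j-1$. On $\Och(Y_I)$ the degree and the weight agree with those
of 2.3 and 2.1, as one sees on the generators.

The element $Qf$ has weight $1$ and degree $1$. For $\xi$ as above,
$\tilde\xi e^\xi$ has weight $1$ and degree $0$. Thus $d$ preserves the
weight and raises the degree by one. Together with (4.3.1) this also
shows that

\smallskip
{\it all the maps in Lemma 4.2 preserve the weight and the degree, and
commute with $d$ up to sign.}
\smallskip

\noindent Such a sign is removed by multiplying the component of degree
$q$ by $(-1)^q$, and we shall ignore it.

\num{4.4. Theorem.} {\it For every $p$ there is a natural isomorphism
\[
H^p(Y,\Och_Y)\cong H^p_D(\LG^{<N})
\]
that preserves the weight and the degree and commutes with $d$.}

{\bf Proof.} Both sides vanish unless $0\leq p\leq N-1$.

Let $K=\bigoplus_{p,\,n\geq0}K^{p,n}$, with differential
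$\delta+(-1)^pD$. We have embeddings of complexes
\[
C\hookrightarrow K\hookleftarrow\LG.\tag{4.4.1}
\]
The first is a quasi-isomorphism by Lemma 4.2 (i). By Lemma 4.2 (ii), the
$\delta$-cohomology of $K/\LG$ is concentrated in \v Cech degree $N-1$,
so $H^p(K/\LG)=0$ for $p\leq N-2$. For such $p$, therefore,
\[
H^p(C)\cong H^p(K)\cong H^p_D(\LG)=H^p_D(\LG^{<N}).
\]

To treat $p=N-1$, consider the maps
\[
\frac{C^{N-1}}{\delta C^{N-2}}
\xleftarrow{\ D\ }
\frac{K^{N-1,-1}}{DK^{N-1,-2}+\delta K^{N-2,-1}}
\xrightarrow{\ \rho\ }
\frac{\LG^{(N-1)}}{D\,\LG^{(N-2)}}.
\]
The outer terms are $H^{N-1}(Y,\Och_Y)$ and $H^{N-1}_D(\LG^{<N})$. By
Lemma 4.2 (i), $D$ identifies $K^{p,-1}/DK^{p,-2}$ with $C^p$, and it
commutes with $\delta$. So the left arrow is bijective. By
Lemma 4.2 (ii), $\rho$ identifies $K^{N-1,n}/\delta K^{N-2,n}$ with
$\LG^{(n+N)}$, and by 1.3 it commutes with $D$ up to sign. So the right
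arrow is bijective.

The compatibility with $d$ and the gradings follows from 4.3. \qed

\num{4.5.} {\it Proof of Theorem 1 (i).} Equip $C$ with the differential
$\delta+(-1)^pd$. Each weight component of $(\pi_*\Och_Y,d)$ is a bounded
below complex of sheaves that have no higher cohomology on the $U_I$.
Hence the total cohomology of $C$ is the hypercohomology of
$(\pi_*\Och_Y,d)$, which is $H^*(\fF,\Och_\fF)$ by Lemma 2.4.

Filter $C$ by the subcomplexes of degree $\geq q$. Since
$0\leq p\leq N-1$, the filtration is finite in each total degree, and its
spectral sequence converges. The first term is
\[
(E_1^{p,*},d_1)=(H^p(Y,\Och_Y),d),
\]
and Theorem 4.4 completes the proof. \qed

\num{4.6. Lemma.} {\it Let $\omega=\psi_1\cdots\psi_N\in\LG^{(0)}$. If
$1\leq n\leq N-1$, then $\LG^{(n)}_0=\BC\,\omega e^{n\nu}$.}

{\bf Proof.} By (4.3.2), if $v\in\LG^{(0)}$ has degree $q$, then
\[
\wt(ve^{n\nu})=\wt v+nq+n.
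\]
Let $v$ be a monomial in $x_{i(-j)}$, $\varphi_{i(-j)}$, $a_{i(-j)}$,
$\psi_{i(-j)}$, $j\geq1$. These factors contribute to $\wt v+nq$,
respectively,
\[
j-1+\frac nN,\qquad j+\frac nN,\qquad j-\frac nN,\qquad j-1-\frac nN.
\]
All the contributions are positive, except that each of the $N$ odd
variables $\psi_{i(-1)}$ contributes $-n/N$. Hence
$\wt(ve^{n\nu})\geq0$, with equality exactly when $v=\pm\omega$. \qed

\num{4.7.} {\it Proof of Theorem 1 (ii).} The abutment in weight zero is
$H^*(\fF,\Lambda^*\CT_\fF)$ by 2.1 (ii).

The complex $(\LG^{(0)}_0,d)$ is the invariant part of
$\BC[x_1,\dots,x_N,\psi_1,\dots,\psi_N]$ with $d\psi_i=\partial_if$. The
$\partial_if$ form a regular sequence, so its cohomology is
$M_f^{\BZ_N}$. The Hilbert series of $M_f$ is $(1+t+\dots+t^{N-2})^N$,
so this cohomology lies in degrees $0\leq q\leq N-2$.

For $1\leq n\leq N-1$, Lemma 4.6 shows that $\LG^{(n)}_0$ is a line of
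degree $-1$. Thus $d$ vanishes on it, and $H_d(\LG^{(n)})_0=\BC$.

The degree $-1$ part of $\LG^{(0)}_0$ is $\BC\omega$. As $D$ preserves
the degree, its only possible nonzero components on $\LG^{<N}_0$ are the
maps $\BC\omega e^{n\nu}\to\BC\omega e^{(n+1)\nu}$. But $D$ is odd, and
these lines have the same parity. So $D=0$ on $\LG^{<N}_0$, and part (i)
gives
\[
(E_2^{*,*})_0=H_d(\LG^{<N})_0.
\]

It remains to prove degeneration. The nonzero terms of $(E_2)_0$ have
bidegrees $(0,q)$ with $0\leq q\leq N-2$, and $(p,-1)$ with
$1\leq p\leq N-1$. The only higher differentials that could be nonzero
are therefore
\[
d_{p+1}:E^{p,-1}_{p+1}\to E^{0,p}_{p+1},\qquad 1\leq p\leq N-2.
\]
Give $K$ the differential $\delta+(-1)^p(D+d)$ and filter it by degree.
The embedding $C\hookrightarrow K$ of (4.4.1) is an isomorphism on $E_1$,
hence on every $E_r$. For $1\leq p\leq N-2$ the generator of
$(E_1^{p,-1})_0$ is represented in $K$ by $\omega e^{p\nu}\in\LG$. We have
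just seen that this element is killed by $d$ and, since $p+1<N$, by $D$.
It is thus a cocycle for the total differential of $K$, and every $d_r$
vanishes on its class. \qed

\sect{References}

[AW] R.~Allen, S.~Wood, Bosonic ghostbusting -- the bosonic ghost vertex
algebra admits a logarithmic module category with rigid fusion,
arXiv:2001.05986.

[B] L.~Borisov, Vertex algebras and mirror symmetry, {\it Comm. Math.
Phys.} {\bf 215} (2001), 517--557.

[BHS] D.~Ben-Zvi, R.~Heluani, M.~Szczesny, Supersymmetry of the chiral de
Rham complex, {\it Compositio Math.} {\bf 144} (2008), 503--521.

[BK] L.~Borisov, R.~Kaufmann, On CY-LG correspondence for (0,2) toric
models, {\it Adv. Math.} {\bf 230} (2012), 531--551.

[FLN] E.~Frenkel, A.~Losev, N.~Nekrasov, Instantons beyond topological
theory II, arXiv:0803.3302.

[FMS] D.~Friedan, E.~Martinec, S.~Shenker, Conformal invariance,
supersymmetry and string theory, {\it Nucl. Phys.} {\bf B271} (1986),
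93--165.

[GM] V.~Gorbounov, F.~Malikov, Vertex algebras and the
Landau-Ginzburg/Calabi-Yau correspondence, {\it Mosc. Math. J.} {\bf 4}
(2004), 729--779. Item numbers refer to arXiv:math/0308114.

[K] V.~Kac, {\it Vertex algebras for beginners}, 2nd edition, AMS, 1998.

[MSV] F.~Malikov, V.~Schechtman, A.~Vaintrob, Chiral de Rham complex,
{\it Comm. Math. Phys.} {\bf 204} (1999), 439--473.

[P] S.~Parkhomenko, Fermionic screenings and chiral de Rham complex on CY
manifolds with line bundles, arXiv:1105.4439.

\end{document}
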